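# Minimax rates and Bernstein–von Mises theorems for Lagrangian data assimilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of the initial velocity $\theta$ of a two-dimensional periodic Navier–Stokes flow from noisy positions of $N$ passive tracers, recorded at finitely many fixed positive times. We show that the $L^2$-distance between the observed flow maps is equivalent to the $H^{-2}$-distance between the initial velocities. On any ball of initial conditions, this holds for one sufficiently early observation time, and also for any sufficiently large set of times in a prescribed window. For almost every initial condition it holds for almost every pair of times, whatever the viscosity. In each case the posterior arising from a Gaussian prior contracts around an $H^\gamma$ ground truth, $\gamma>4$, at the minimax $L^2$-rate $N^{-\gamma/(2\gamma+6)}$. The posterior for the velocity field at positive times satisfies a Bernstein–von Mises theorem in supremum norm at rate $1/\sqrt N$. Direct velocity measurements at the same times permit only logarithmic rates for $\theta$.

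**Contents.** 1. Introduction. 2. Contraction rates and Gaussian approximation. 3. PDE results.

## 1 Introduction

### 1.1 Bayesian inference from passive tracers

Let $\Omega=\mathbb R^2/\mathbb Z^2$ and let $V^s$ be the space of divergence free, mean zero vector fields in $H^s(\Omega)$, with norm $\|\cdot\|_s$. Write $\mathsf P$ for the $L^2$-projector onto $V^0$. The velocity $u=u_\theta$ of an incompressible fluid solves the Navier–Stokes equations
$$\partial_tu+Au+B(u,u)=f,\qquad u(0)=\theta,\tag{1}$$
where $A=-\nu\Delta$ and $B(u,v)=\mathsf P[(u\cdot\nabla)v]$. The viscosity $\nu>0$ and the time-independent, real-analytic force $f\in V^0$ are known. The initial condition $\theta$ is not.

In oceanography such flows are often observed through drifting instruments [14, 1]. A tracer released at $x$ follows the path
$$\partial_tX_\theta(t,x)=u_\theta(t,X_\theta(t,x)),\qquad X_\theta(0,x)=x,\tag{2}$$
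which we regard as a curve in $\mathbb R^2$. Fix times $0<t_1<\dots<t_K$. We release $N$ tracers at independent uniform points $\omega_i\in[0,1)^2$ and record their displacements
$$Y_i=\mathscr G(\theta)(\omega_i)+\varepsilon_i,\qquad \mathscr G(\theta)(x)=\big(X_\theta(t_k,x)-x\big)_{k=1}^K,\tag{3}$$
with independent errors $\varepsilon_i\sim\mathcal N(0,I_{2K})$. The law of the data $Z^{(N)}=(Y_i,\omega_i)_{i\le N}$ is denoted by $P_\theta$. A Gaussian prior $\Pi$ for $\theta$ leads to the posterior
$$d\Pi(\theta|Z^{(N)})\propto\exp\Big\{-\frac12\sum_{i=1}^N|Y_i-\mathscr G(\theta)(\omega_i)|^2\Big\}\,d\Pi(\theta).\tag{4}$$

This is the *Lagrangian data assimilation* problem of Cotter, Dashti, Robinson and Stuart [6], one of the original examples of Bayesian inversion in function space [20]. They proved that the posterior is well defined and depends continuously on the data. For Stokes flow, the computations in [7] indicate that it concentrates at the truth as data accumulate. To our knowledge neither consistency nor the identifiability of $\theta$ from $\mathscr G(\theta)$ has been proved. Existing theory for transported quantities treats other models: finite-dimensional linear stochastic flows with continuously observed tracers [4], and steady flows observed through a passive scalar [2].

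More is known for *Eulerian* data, which are noisy values of $u_\theta$ itself. Nickl and Titi [17] proved consistency with logarithmic rates for $\theta$. They also showed that such rates are unavoidable when the measurement times stay away from zero. Nickl [16] found that measurement times filling an interval $[0,T]$ change the picture. Integrating the linearised parabolic flow from $t=0$ produces an inverse Laplacian plus a compact perturbation. This yields Lipschitz stability, an invertible Fisher information and, after parabolic smoothing, a Bernstein–von Mises theorem in supremum norm. The results of [16] concern reaction-diffusion equations, and Konen and Nickl [13] extended them to (1). Both papers need observations arbitrarily close to $t=0$.

The model (3) has no such observations. Our starting point is that *the tracer itself performs the time integration on which [16] relies*. We will show that
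$$X_\theta(t)-X_\vartheta(t)=R(t)\big[A^{-1}+\text{compact}\big](\theta-\vartheta),\tag{5}$$
where $R(t)$ is an invertible matrix field and compactness refers to operators $V^{-2}\to L^2$. From this we derive
$$\|\mathscr G(\theta)-\mathscr G(\theta_0)\|_{L^2}\simeq\|\theta-\theta_0\|_{-2}.\tag{6}$$

One step of [16] does not carry over. There the squared norm of the flow is integrated, so one can discard all but a short initial time interval. A tracer integrates the velocity with its sign, and later motion may cancel earlier motion. We exclude such cancellation by analyticity in time and by a dimension count based on the Fredholm index.

### 1.2 Asymptotics for posterior measures in the Navier–Stokes model

Let $(e_j)_{j\ge1}$ be a real orthonormal basis of $V^0$ with $-\Delta e_j=\lambda_je_j$ and $1\le\lambda_j\simeq j$. Throughout we fix
$$\gamma>4,\qquad 3<r<\gamma-1.$$
The prior $\Pi=\Pi_N$ is the law on $V^r$ of
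$$\theta=\frac1J\sum_{j\ge1}\lambda_j^{-\gamma/2}z_je_j,\qquad z_j\overset{iid}{\sim}\mathcal N(0,1),\qquad J=(NK)^{1/(2\gamma+6)}.\tag{7}$$
The rescaling is the device of Monard, Nickl and Paternain [15].

We call a subset of $(0,\infty)^2\times V^r$ *negligible* if it is a null set for $dt_1\,dt_2\,d\mu(\theta)$ for every Borel probability measure $\mu$ under which the coordinates $\langle\theta,e_j\rangle$ are independent and have Lebesgue densities. Such measures can be concentrated on smooth fields, or on any ball of $V^\gamma$.

Let $\mathbb I$ be the derivative of $\mathscr G$ at the ground truth $\theta_0$. We will construct a centred Gaussian measure $\mathcal N_{\theta_0}$ on $V^{-4}$ with covariance $(\mathbb I^*\mathbb I)^{-1}$. Let $U$ solve
$$\partial_tU+AU+B(u_{\theta_0},U)+B(U,u_{\theta_0})=0,\qquad U(0)\sim\mathcal N_{\theta_0}.\tag{8}$$
For any $0<t_{\min}<t_{\max}<\infty$, this is a Gaussian random variable in $\mathscr C=C([t_{\min},t_{\max}]\times\Omega,\mathbb R^2)$. The window may begin before $t_1$ and end after $t_K$. We write $d_{BL}$ for the bounded Lipschitz metric for weak convergence, and $\tilde\theta_N$ for the posterior mean.

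**Theorem 1.** *There is a negligible set $\mathcal E$, and for all $\rho_0>0$ and $0<t_-<T$ there are $K_0\in\mathbb N$ and $t_*>0$, with the following property. Let $\|\theta_0\|_\gamma\le\rho_0$ and $0<t_1<\dots<t_K\le T$, and suppose that one of the following holds:*

*a) at least $K_0$ of the $t_k$ lie in $[t_-,T]$;*

*b) $t_1\le t_*$;*

*c) $K\ge2$ and $(t_1,t_2,\theta_0)\notin\mathcal E$.*

*For $-2\le\xi\le3$ put $\epsilon_N(\xi)=N^{-(\gamma-\xi)/(2\gamma+6)}$. Then the following statements hold as $N\to\infty$.*

*i) For every $M_N\to\infty$,*
$$\Pi\big(\|\theta-\theta_0\|_\xi>M_N\epsilon_N(\xi)\,\big|\,Z^{(N)}\big)\to^{P_{\theta_0}}0,\qquad\|\tilde\theta_N-\theta_0\|_\xi=O_{P_{\theta_0}}(\epsilon_N(\xi)).$$
*In cases a) and b) this is uniform in $\|\theta_0\|_\gamma\le\rho_0$.*

*ii) The rate is minimax optimal: for some $c>0$, with the infimum taken over all estimators,*
$$\liminf_N\ \inf_{\hat\theta}\ \sup_{\|\theta\|_\gamma\le\rho_0}P_\theta\big(\|\hat\theta-\theta\|_\xi>c\,\epsilon_N(\xi)\big)\ge1/2.$$

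*iii) In the space $\mathscr C$,*
$$d_{BL}\Big(\mathrm{Law}\big(\sqrt N(u_\theta-u_{\tilde\theta_N})\,|\,Z^{(N)}\big),\ \mathrm{Law}(U)\Big)\to^{P_{\theta_0}}0,\qquad\sqrt N(u_{\tilde\theta_N}-u_{\theta_0})\to^dU.$$

Cases a) and c) impose no smallness on the flow or on the observation times. In c), two snapshots suffice however large the Reynolds number is. Part iii) shows that the posterior recovers the unobserved velocity field at the parametric rate, and that its spread asymptotically matches the sampling error of its centre. Remark 2 describes what the theorem leaves open.

### 1.3 Notation and preliminaries

We use the norms $\|h\|_s^2=\sum_j\lambda_j^s\langle h,e_j\rangle^2$ with inner products $\langle\cdot,\cdot\rangle_s$. The $L^2$-pairing $\langle\cdot,\cdot\rangle$ identifies $V^{-s}$ with the dual of $V^s$. The ball
$$\mathcal U_\rho=\{\theta\in V^r:\|\theta\|_r\le\rho\}$$
is compact in $V^{r-1}$. The Sobolev imbedding gives $V^{r-1}\subset C^1$, $V^r\subset C^2$ and $V^\gamma\subset C^3$. Constants may always depend on $\nu,f,\gamma,r$.

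We use the following standard facts.

For $m>2$ and $\theta\in V^m$, equation (1) has a unique solution in $C([0,\infty),V^m)$. It is bounded in $V^m$ uniformly over bounded sets of $t$ and of $\theta\in V^m$; see [5]. The maps $X_\theta(t)=X_\theta(t,\cdot)$ induce area preserving diffeomorphisms of $\Omega$.

We have $\|e^{-tA}h\|_b\lesssim t^{-(b-s)/2}\|h\|_s$ for $s\le b$. For $m>1$ and $n\in\mathbb N$,
$$\|vw\|_{H^s}\lesssim\|v\|_{H^m}\|w\|_{H^s}\quad(|s|\le m),\qquad\|vw\|_{H^s}\lesssim\|v\|_{C^n}\|w\|_{H^s}\quad(|s|\le n).\tag{9}$$

If $X,X'$ are lifts of area preserving maps of $\Omega$, then
$$\|g\circ X-g\circ X'\|_{L^2}\lesssim\|X-X'\|_\infty\|g\|_{H^1}.\tag{10}$$
As in [8], this follows from $|g(x)-g(y)|\lesssim|x-y|\,(\mathcal M|\nabla g|(x)+\mathcal M|\nabla g|(y))$ and the $L^2$-boundedness of the maximal operator $\mathcal M$.

Finally, let $(Z_\theta:\theta\in\Theta)$ be a separable process that vanishes at one point. Suppose that for two metrics $d_1,d_2$ and all $x>0$,
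$$\Pr\big(|Z_\theta-Z_\vartheta|>\sqrt x\,d_2(\theta,\vartheta)+x\,d_1(\theta,\vartheta)\big)\le2e^{-x}.$$
Chaining ([9], Theorem 3.5) then gives, in terms of covering numbers,
$$E\sup_\Theta|Z_\theta|\lesssim\int_0^\infty\sqrt{\log N(\Theta,d_2,\eta)}\,d\eta+\int_0^\infty\log N(\Theta,d_1,\eta)\,d\eta.\tag{11}$$

## 2 Contraction rates and Gaussian approximation

### 2.1 A general result for forward maps that gain two derivatives

In Sections 2.1 and 2.2, $\mathscr G:V^r\to C(\Omega,\mathbb R^{2K})$ is a general regression map in (3), and $\|\theta_0\|_\gamma\le\rho_0$.

**Condition 1.**

*A) [Lipschitz bounds.] For every $\rho$ there is $C_\rho$ such that for $\theta,\vartheta\in\mathcal U_\rho$,*
$$\|\mathscr G(\theta)-\mathscr G(\vartheta)\|_{L^2}\le C_\rho\sqrt K\|\theta-\vartheta\|_{-2},\qquad\|\mathscr G(\theta)-\mathscr G(\vartheta)\|_\infty\le C_\rho\sqrt K\|\theta-\vartheta\|_0.$$

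*B) [Linearisation.] There is a linear map $\mathbb I$, bounded from $V^{-2}$ to $L^2$ and from $V^0$ to $C(\Omega)$, such that on every $\mathcal U_\rho$,*
$$\|\mathscr G(\theta)-\mathscr G(\vartheta)-\mathbb I(\theta-\vartheta)\|_{L^2}\lesssim\big(\|\theta-\theta_0\|_{r-1}+\|\vartheta-\theta_0\|_{r-1}\big)\|\theta-\vartheta\|_{-2}.$$

*C) [Stability at radius $\rho_*>\rho_0$.] For some $c>0$ and all $\theta\in\mathcal U_{\rho_*}$,*
$$\|\mathscr G(\theta)-\mathscr G(\theta_0)\|_{L^2}\ge c\|\theta-\theta_0\|_{-2}.$$

*D) [Inverse information.] The inverse of $\mathcal I=\mathbb I^*\mathbb I:V^{-2}\to V^2$ is bounded from $V^p$ to $V^{p-4}$ for $2\le p\le4$.*

**Remark 1.** Take $\theta=\theta_0+\epsilon h$ in C) and let $\epsilon\to0$. By B) and density, $\|\mathbb Ih\|_{L^2}\ge c\|h\|_{-2}$ on $V^{-2}$. So the inverse in D) exists by the Lax–Milgram lemma, and $\langle\mathcal I^{-1}\psi,\psi\rangle\simeq\|\psi\|_2^2$. The series $\sum_j\lambda_j^{2-p}$ converges exactly when $p>3$. For these $p$, the covariance $\mathcal I^{-1}$ defines a centred Gaussian Borel measure $\mathcal N_{\theta_0}$ on $V^{-p}$.

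**Theorem 2.** *Assume A) and B). There is a radius $\rho_*$, depending only on $\gamma,r,\rho_0$ and $C_{\rho_0+1}$, such that C) at this radius implies the two limits in Theorem 1 i). They are uniform in $\theta_0$ if the constant in C) is. If D) holds as well, then in $V^{-p}$, for every $p>3$,*
$$d_{BL}\Big(\mathrm{Law}\big(\sqrt N(\theta-\tilde\theta_N)\,|\,Z^{(N)}\big),\ \mathcal N_{\theta_0}\Big)\to^{P_{\theta_0}}0,\qquad\sqrt N(\tilde\theta_N-\theta_0)\to^d\mathcal N_{\theta_0}.$$

It matters that $\rho_*$ does not depend on $K$, because $K_0$ in Theorem 1 will be chosen in terms of $\rho_*$.

### 2.2 Proof of Theorem 2

Stochastic orders refer to $P_{\theta_0}$. Write $h=\theta-\theta_0$ and $g_\theta=\mathscr G(\theta)-\mathscr G(\theta_0)$. The log-likelihood ratio and its quadratic approximation are
$$\ell(\theta)=\sum_i\varepsilon_i\cdot g_\theta(\omega_i)-\frac12\sum_i|g_\theta(\omega_i)|^2,\qquad\tilde\ell(\theta)=\sqrt N\,W_N(h)-\frac N2\|\mathbb Ih\|_{L^2}^2,$$
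where $W_N(h)=N^{-1/2}\sum_i\varepsilon_i\cdot\mathbb Ih(\omega_i)$. Following the classical finite-dimensional proof, we compare the posterior with the Gaussian probability measure $dQ_N\propto e^{\tilde\ell}d\Pi$.

#### 2.2.1 Posterior contraction and localisation

Introduce the norm $|h|_N=J^{\gamma+2}\|h\|_{-2}+J^{\gamma-r}\|h\|_r$. By interpolation,
$$\|h\|_\xi\le J^{\xi-\gamma}|h|_N,\qquad-2\le\xi\le r.\tag{12}$$
Let $\pi_J$ be the projector onto the span of $\{e_j:\lambda_j\le J^2\}$, and put
$$\alpha(\theta)=J^{\gamma+2}\|h\|_{-2},\qquad\beta(\theta)=J^{\gamma-r}\|(1-\pi_J)\theta\|_r.$$
Splitting $h$ at frequency $J$ gives $|h|_N\le2\alpha+\beta+\rho_0$, and hence
$$|h|_N^2\le6(\alpha^2+\beta^2+\rho_0^2).\tag{13}$$

**Lemma 1.** *With constants depending only on $\gamma,r,\rho_0$,*
$$\int e^{J^2\beta^2/4}d\Pi\le e^{CJ^2},\qquad\int e^{J^2\|\theta\|_r^2/4}d\Pi\le C,\qquad\Pi(|h|_N\le C)\ge e^{-C'J^2}.\tag{14}$$

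*Proof.* Under $\Pi$, both $J^2\beta^2$ and $J^2\|\theta\|_r^2$ have the form $\sum w_jz_j^2$ with $0\le w_j\le1$. Since $\gamma-r>1$, the sums of the weights are $O(J^2)$ and $O(1)$ respectively. The inequality $Ee^{wz^2/4}\le e^{w}$ gives the first two bounds.

The Cameron–Martin norm of $\Pi$ is $J\|\cdot\|_\gamma$, so
$$\Pi(|h|_N\le C)\ge e^{-J^2\rho_0^2/2}\,\Pi(|\theta|_N\le C).$$
Moreover $|\theta|_N\le2J^{\gamma+2}\|\pi_J\theta\|_{-2}+2\beta$, and the two summands are independent. The second is bounded by a constant with probability at least $1/2$. The first is bounded by a constant if $|z_j|\le(\lambda_j/J^2)^{(\gamma+2)/2}$ whenever $\lambda_j\le J^2$. This event has probability at least $e^{-CJ^2}$, because $\sum_{\lambda_j\le J^2}(1+\log(J^2/\lambda_j))\lesssim J^2$. ∎

**Lemma 2.** *Let $\theta_0\in\Theta\subset\{|h|_N\le m\}$. Let $\phi_\theta$ be continuous functions on $\Omega$ with $\phi_{\theta_0}=0$ and*
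$$\|\phi_\theta-\phi_\vartheta\|_{L^2}\le\kappa\|\theta-\vartheta\|_{-2},\qquad\|\phi_\theta-\phi_\vartheta\|_\infty\lesssim\|\theta-\vartheta\|_0\qquad\text{on }\Theta.$$
*If $Z_\theta$ is either $\sum_i\varepsilon_i\cdot\phi_\theta(\omega_i)$ or, for scalar $\phi_\theta$, $\sum_i(\phi_\theta(\omega_i)-\int\phi_\theta)$, then*
$$E\sup_\Theta|Z_\theta|\lesssim mJ^2(\kappa+J^{-\gamma}).$$

*Proof.* By Bernstein's inequality, (11) applies with $d_2=C\sqrt N\kappa\|\cdot\|_{-2}$ and $d_1=C\|\cdot\|_0$. Let $s\in\{-2,0\}$. By (12), $\Theta$ has $V^s$-radius at most $mJ^{s-\gamma}$ and lies in a $V^r$-ball of radius $mJ^{r-\gamma}$. The usual entropy bound for Sobolev balls in two dimensions gives
$$\log N(\Theta,\|\cdot\|_s,\eta)\lesssim(mJ^{r-\gamma}/\eta)^{2/(r-s)}.$$
As $r>2$, the two integrals in (11) are of order at most $\sqrt N\kappa\,mJ^{-\gamma-1}$ and $mJ^{2-\gamma}$. Finally $\sqrt N\le J^{\gamma+3}$. ∎

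**Proposition 1.** *There is $\rho_*$ as in Theorem 2 such that, under C), for any $M_N\to\infty$ and $\Theta_N=\{|h|_N\le M_N\}$,*
$$\int_{\Theta_N^c}(1+\|\theta\|_r)\,d\big[\Pi(\cdot|Z^{(N)})+Q_N\big]=O_P(e^{-J^2}).\tag{15}$$

*Proof.* **Step 1: normalising constants.** Let $\mathcal A=\{|h|_N\le C\}$ be the set in (14). It lies in $\mathcal U_{\rho_0+1}$ for large $N$. Since $NK=J^{2\gamma+6}$, Condition A) gives $N\|g_\theta\|_{L^2}^2\le C^2C_{\rho_0+1}^2J^2$ on $\mathcal A$.

The $\Pi$-average of $\ell$ over $\mathcal A$ is therefore a sum of iid variables with mean at least $-C^2C_{\rho_0+1}^2J^2/2$ and variance $O(J^2)$. The inequalities of Jensen and Chebyshev and (14) show that, with probability tending to one,
$$\int e^\ell d\Pi\ge e^{-\bar CJ^2}.\tag{16}$$
Here $\bar C$ depends only on $\gamma,r,\rho_0,C_{\rho_0+1}$. The same argument gives (16) for $\tilde\ell$, with some constant.

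**Step 2: large $\theta$.** Since $Ee^{\ell(\theta)}=1$, (14) implies
$$E\int_{\|\theta\|_r>\rho}(1+\|\theta\|_r)e^\ell d\Pi\lesssim e^{-\rho^2J^2/8}.$$
Choose $\rho_*\ge\rho_0+1$ with $\rho_*^2\ge8(\bar C+1)$. By (16), the complement of $\mathcal U_{\rho_*}$ contributes $O_P(e^{-J^2})$ to the posterior integral in (15).

**Step 3: the remaining $\theta$.** Put $Z_\theta=\ell(\theta)+\frac N2\|g_\theta\|_{L^2}^2$. Apply Lemma 2 to $g_\theta$ and to $|g_\theta|^2$. It shows that the expected supremum of $|Z_\theta|$ over $\mathcal U_{\rho_*}\cap\{|h|_N\le m\}$ is $O(mJ^2)$. Summing over $m=2^jM_N$, $j\ge1$, we get
$$E\sup_{\mathcal U_{\rho_*}\setminus\Theta_N}\frac{|Z_\theta|}{J^2|h|_N^2}\lesssim\frac1{M_N}\to0.$$
By C), $\frac N2\|g_\theta\|_{L^2}^2\ge c_1J^2\alpha^2$ for some $0<c_1\le1/4$. With (13) we conclude that, with probability tending to one,
$$\ell(\theta)\le-\frac{c_1}{12}J^2|h|_N^2+\frac14J^2\beta^2\qquad\text{on }\mathcal U_{\rho_*}\setminus\Theta_N.$$
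Also $1+\|\theta\|_r\le\exp(c_1J^2|h|_N^2/24)$ outside $\Theta_N$ for large $N$. By (14) and (16), this region contributes at most $\exp\{(C+\bar C-c_1M_N^2/24)J^2\}$ to the posterior integral.

For $Q_N$, repeat Step 3 with $Z_\theta=\sqrt NW_N(h)$ and the lower bound of Remark 1. As $\mathbb I$ is linear, the argument applies on all of $V^r\setminus\Theta_N$. ∎

By (12) and (15), the posterior contracts in $V^\xi$ at rate $J^{\xi-\gamma}\simeq\epsilon_N(\xi)$. Moreover $|\tilde\theta_N-\theta_0|_N\le M_N+o_P(1)$ for every $M_N\to\infty$, so that
$$|\tilde\theta_N-\theta_0|_N=O_P(1).\tag{17}$$
All bounds for the posterior depend on $\theta_0$ only through $\rho_0$ and the constant in C). This proves the first part of Theorem 2.

#### 2.2.2 Comparison with the Gaussian measure

From now on $M_N=\log N$. With $q_\theta=g_\theta-\mathbb Ih$ we have
$$\ell-\tilde\ell=\sum_i\varepsilon_i\cdot q_\theta(\omega_i)-\frac12\sum_i\big(|g_\theta(\omega_i)|^2-\|g_\theta\|_{L^2}^2\big)-\frac N2\big(\|g_\theta\|_{L^2}^2-\|\mathbb Ih\|_{L^2}^2\big).$$
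By A), B) and (12), Lemma 2 applies on $\Theta_N$ to both $q_\theta$ and $|g_\theta|^2$, with $\kappa\lesssim M_NJ^{r-1-\gamma}$. The last term is bounded by a multiple of $N\|h\|_{-2}^2\|h\|_{r-1}$. Therefore
$$\sup_{\Theta_N}|\ell-\tilde\ell|=O_P(M_N^3J^{r+1-\gamma})=o_P(1).$$
Both measures give $\Theta_N$ mass $1-o_P(1)$, and hence
$$\sup_{\Theta_N}\Big|\frac{d\Pi(\cdot|Z^{(N)})}{dQ_N}-1\Big|=o_P(1),\qquad\|\Pi(\cdot|Z^{(N)})-Q_N\|_{TV}=o_P(1).\tag{18}$$

#### 2.2.3 Convergence in function space

It suffices to treat $3<p\le4$. Put $\delta=J/\sqrt N\simeq J^{-\gamma-2}$. For $\psi\in V^p$, let $\bar\psi=\mathcal I^{-1}\psi$ and let $\psi_N\in V^\gamma$ solve
$$\langle\mathbb I\psi_N,\mathbb Ig\rangle+\delta^2\langle\psi_N,g\rangle_\gamma=\langle\psi,g\rangle=\langle\mathbb I\bar\psi,\mathbb Ig\rangle\qquad\text{for all }g\in V^\gamma.$$
Let $m_N$ be the mean of $Q_N$. Completing the square shows that
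$$\mathrm{Var}_{Q_N}\big(\sqrt N\langle\theta,\psi\rangle\big)=\langle\psi_N,\psi\rangle,\qquad\sqrt N\langle m_N-\theta_0,\psi\rangle=W_N(\psi_N)-J\delta\langle\theta_0,\psi_N\rangle_\gamma.\tag{19}$$

The field $\psi_N$ minimises $\|\mathbb I(g-\bar\psi)\|_{L^2}^2+\delta^2\|g\|_\gamma^2$ over $g\in V^\gamma$. Comparing with $g=\pi_J\bar\psi$ and using D), we obtain
$$\|\mathbb I(\psi_N-\bar\psi)\|_{L^2}+\delta\|\psi_N\|_\gamma\lesssim J^{2-p}\|\psi\|_p.\tag{20}$$
Taking $g=\psi_N$ in the defining equation gives
$$\|\mathbb I\psi_N\|_{L^2}^2\le\langle\psi_N,\psi\rangle=\langle\mathbb I\psi_N,\mathbb I\bar\psi\rangle\le\|\mathbb I\bar\psi\|_{L^2}^2=\langle\mathcal I^{-1}\psi,\psi\rangle\lesssim\|\psi\|_2^2.\tag{21}$$

By (20) and (21), the variance in (19) converges to $\langle\mathcal I^{-1}\psi,\psi\rangle$. By (20) and the central limit theorem for $W_N(\bar\psi)$, the variable $W_N(\psi_N)$ converges in law to a centred normal with this variance. The last term in (19) is $O(J^{3-p}\|\psi\|_p)$, so as a functional of $\psi$ it tends to zero in $V^{-p}$.

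For $\psi=e_j$, (21) bounds both the variance in (19) and $EW_N(\psi_N)^2$ by $C\lambda_j^2$. Since $\sum_j\lambda_j^{2-p}<\infty$, the high coordinates are uniformly negligible in mean square in $V^{-p}$. With the Cramér–Wold device we conclude that, in $V^{-p}$,
$$\mathrm{Law}_{Q_N}\big(\sqrt N(\theta-m_N)\big)\to\mathcal N_{\theta_0}\ \text{weakly},\qquad\sqrt N(m_N-\theta_0)\to^d\mathcal N_{\theta_0}.\tag{22}$$
The first of these laws is non-random. The same bounds give $\int\sqrt N\|h\|_{-p}\,dQ_N=O_P(1)$. Thus by (15) and (18),
$$\sqrt N\|\tilde\theta_N-m_N\|_{-p}\le\int\sqrt N\|h\|_{-p}\,d\big|\Pi(\cdot|Z^{(N)})-Q_N\big|=o_P(1).$$
Together with (18) and (22), this completes the proof of Theorem 2. ∎

### 2.3 Application to tracer data and proof of Theorem 1

Let $\mathscr G$ be the tracer map in (3). Conditions A) and B) are verified in Corollary 1 below, with constants $C_\rho$ that depend on the observation times only through $T$. Hence $\rho_*$ depends only on $\rho_0$ and $T$.

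Take $K_0$ and $t_*$ from Theorem 3 with $\rho=\rho_*$, and take $\mathcal E$ from Theorem 4. These theorems give C) in all three cases, with a uniform constant in cases a) and b). Condition D) is Theorem 5. So Theorem 2 applies, and i) follows.

For iii) we use parabolic smoothing, as in [16]. Let $\mathbb U$ be the solution operator of the linear equation (8). By Lemma 3 below with $m=\gamma$, it is bounded from $V^{-4}$ to $\mathscr C$. By (26) with $b=3/2$, (27) and (12), uniformly on $\Theta_N$,
$$\sqrt N\|u_\theta-u_{\theta_0}-\mathbb Uh\|_{\mathscr C}\lesssim\sqrt N\|h\|_{r-1}\|h\|_{-2}\le M_N^2J^{r-\gamma}\to0.$$
A posterior draw and $\tilde\theta_N$ both lie in $\Theta_N$ with probability tending to one, by (15) and (17). The two limits in iii) therefore follow on applying the Lipschitz map $\mathbb U$ to the limits in Theorem 2 with $p=4$.

For ii) consider
$$\theta_\sigma=\eta J^{-\gamma-1}\sum_{J^2<j\le2J^2}\sigma_je_j,\qquad\sigma_j\in\{0,1\}.$$
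For small $\eta$ these fields satisfy $\|\theta_\sigma\|_\gamma\le\rho_0$. The Varshamov–Gilbert lemma selects $e^{cJ^2}$ of them whose mutual $V^\xi$-distances are at least $c\eta J^{\xi-\gamma}$. By A), their Kullback–Leibler divergences are
$$\tfrac N2\|\mathscr G(\theta_\sigma)-\mathscr G(\theta_{\sigma'})\|_{L^2}^2\lesssim NK\eta^2J^{-2\gamma-4}=\eta^2J^2.$$
For small $\eta$, Fano's inequality ([21], Chapter 2) gives ii). ∎

## 3 PDE results

### 3.1 The linearised Navier–Stokes equations

Let $m>2$ and $a\in C([0,T],V^m)$. Consider
$$\partial_tw+Aw+L_aw=0,\qquad L_aw=\mathsf P\,\nabla\cdot(a\otimes w+w\otimes a)=B(a,w)+B(w,a).\tag{23}$$
By (9), $L_{a(t)}$ maps $V^s$ to $V^{s-1}$. Its norm is $O(\|a(t)\|_m)$ for $|s|\le m$, and $O(\|a(t)\|_{C^1})$ for $|s|\le1$. Write $U_a(t,t')$ for the solution operator from time $t'$ to time $t$, and $U_a(t)=U_a(t,0)$.

**Lemma 3.** *Let $-m\le s\le b\le m$. For $h\in V^s$, equation (23) has a unique mild solution in $C([t',T],V^s)$ with $w(t')=h$, and*
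$$\|U_a(t,t')h\|_b\lesssim(t-t')^{-(b-s)/2}\|h\|_s,\tag{24}$$
$$\|(U_a(t)-e^{-tA})h\|_b\lesssim t^{(1+s-b)/2}\|h\|_s.\tag{25}$$
*If $a'$ is a second such field, then for $0\le b\le3/2$,*
$$\|(U_a(t)-U_{a'}(t))h\|_b\lesssim t^{-(b+1)/2}\sup_{\tau\le T}\|a(\tau)-a'(\tau)\|_{C^1}\,\|h\|_{-2}.\tag{26}$$
*The constants depend on $a,a'$ only through their norms in $C([0,T],V^m)$.*

*Proof.* In Duhamel's formula
$$w(t)=e^{-(t-t')A}h-\int_{t'}^te^{-(t-\tau)A}L_aw(\tau)\,d\tau,$$
the operator under the integral has norm $O((t-\tau)^{-1/2})$ on $V^s$. Contraction on successive short intervals gives existence, uniqueness and (24) for $b=s$. From $V^s$ to $V^b$ the same operator has norm $O((t-\tau)^{-(1+b-s)/2})$, which gives (24) for $b-s<1$. For general $b$, divide $[t',t]$ into a fixed number of equal parts.

For (25), split the integral at $t/2$. On $[0,t/2]$ use $\|L_aw\|_{s-1}\lesssim\|h\|_s$ and the smoothing factor $t^{-(1+b-s)/2}$. On $[t/2,t]$ use $\|L_aw\|_{b-1}\lesssim t^{-(b-s)/2}\|h\|_s$ and the factor $(t-\tau)^{-1/2}$.

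For (26), let $\epsilon$ be the supremum appearing there, and write
$$U_a(t)-U_{a'}(t)=-\int_0^tU_a(t,\tau)L_{a-a'}U_{a'}(\tau)\,d\tau.$$
On $[0,t/2]$ use $\|L_{a-a'}U_{a'}(\tau)h\|_{-2}\lesssim\epsilon\tau^{-1/2}\|h\|_{-2}$ and the factor $t^{-(b+2)/2}$ from (24). On $[t/2,t]$ put $b'=\min(b,1)$, and use $\|L_{a-a'}U_{a'}(\tau)h\|_{b'-1}\lesssim\epsilon t^{-(b'+2)/2}\|h\|_{-2}$ with the integrable factor $(t-\tau)^{-(1+b-b')/2}$. Both parts have the stated order. ∎

For $\theta,\vartheta\in\mathcal U_\rho$, the difference $u_\theta-u_\vartheta$ solves (23) with $a=(u_\theta+u_\vartheta)/2$. Hence
$$u_\theta(t)-u_\vartheta(t)=U_a(t)(\theta-\vartheta),\qquad\sup_{t\le T}\|u_\theta(t)-u_\vartheta(t)\|_{C^1}\lesssim\|\theta-\vartheta\|_{r-1}.\tag{27}$$

### 3.2 Tracer displacements as an integrated parabolic flow

In this subsection $\theta,\vartheta\in\mathcal U_\rho$, $0<t\le T$ and $a=(u_\theta+u_\vartheta)/2$. Constants depend on $\rho$ and $T$. Define matrix fields $\Gamma$ and $R$ by
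$$\Gamma(t,x)=\int_0^1\nabla u_\theta\big(t,\kappa X_\theta(t,x)+(1-\kappa)X_\vartheta(t,x)\big)\,d\kappa,\qquad\partial_tR=\Gamma R,\quad R(0)=I.$$
Then $\Gamma$, $R$ and $R^{-1}$ are uniformly bounded. For $h\in V^r$ put
$$S(t)g=R(t)^{-1}\,(g\circ X_\vartheta(t)),\qquad\Phi_{\theta,\vartheta}(t)h=\int_0^tS(\tau)U_a(\tau)h\,d\tau,\qquad D_{\theta,\vartheta}(t)=R(t)\Phi_{\theta,\vartheta}(t).$$
The difference $y=X_\theta-X_\vartheta$ solves $\partial_ty=\Gamma y+(u_\theta-u_\vartheta)\circ X_\vartheta$ with $y(0)=0$. Variation of constants and (27) give the exact identity
$$X_\theta(t)-X_\vartheta(t)=D_{\theta,\vartheta}(t)(\theta-\vartheta).\tag{28}$$

We compare $\Phi_{\theta,\vartheta}$ with the integrated heat flow
$$\Phi^0(t)=\int_0^te^{-\tau A}d\tau=A^{-1}(1-e^{-tA}),$$
which is an isomorphism from $V^{-2}$ onto $V^0$. The next estimate is the precise form of (5). It holds because a mode of frequency $n$ decays in time $n^{-2}$, during which the fluid moves by much less than the wavelength $n^{-1}$. That integration in time gains two derivatives is familiar from the regularity theory of Navier–Stokes flow maps [3]; here we need the leading term.

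**Proposition 2.** *For $-3<s\le0$,*
$$\|(\Phi_{\theta,\vartheta}(t)-\Phi^0(t))h\|_{L^2}\lesssim t^{(s+3)/2}\|h\|_s.\tag{29}$$
*In particular $\Phi_{\theta,\vartheta}(t)$ and $D_{\theta,\vartheta}(t)$ extend to $V^{-2}$, and*
$$\|D_{\theta,\vartheta}(t)h\|_{L^2}\lesssim\|h\|_{-2},\qquad\|D_{\theta,\vartheta}(t)h\|_\infty\lesssim\|h\|_0.\tag{30}$$
*For $t\ge t_->0$, with a constant depending also on $t_-$,*
$$\|h\|_{-2}\lesssim\|D_{\theta,\vartheta}(t)h\|_{L^2}+\|h\|_{-5/2}.\tag{31}$$
*If also $\theta',\vartheta'\in\mathcal U_\rho$, then*
$$\|D_{\theta,\vartheta}(t)-D_{\theta',\vartheta'}(t)\|_{V^{-2}\to L^2}\lesssim\|\theta-\theta'\|_{r-1}+\|\vartheta-\vartheta'\|_{r-1},\tag{32}$$
*and the same bound holds for $\Phi$.*

*Proof.* We have $\|R(\tau)^{-1}-I\|_\infty+\|X_\vartheta(\tau)-\mathrm{id}\|_\infty\lesssim\tau$. By (10),
$$\|(S(\tau)-I)g\|_{L^2}\lesssim\tau\|g\|_1.$$
Now decompose
$$\Phi_{\theta,\vartheta}(t)-\Phi^0(t)=\int_0^t\Big[(S(\tau)-I)U_a(\tau)+\big(U_a(\tau)-e^{-\tau A}\big)\Big]d\tau.\tag{33}$$
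By (24) with $b=1$ and (25) with $b=0$, both terms have norm $O(\tau^{(s+1)/2})$ from $V^s$ to $L^2$. This is integrable for $s>-3$, which proves (29).

The choice $s=-2$ gives the first bound in (30), and $s=-5/2$ gives (31). The second bound in (30) follows from $\|U_a(\tau)h\|_\infty\lesssim\|U_a(\tau)h\|_{3/2}\lesssim\tau^{-3/4}\|h\|_0$.

Let $\epsilon$ be the right-hand side of (32), and mark the objects belonging to $(\theta',\vartheta')$ by a prime. By (27) and Gronwall's inequality, corresponding flow maps differ by $O(\epsilon\tau)$ at time $\tau$. The velocities are bounded in $C^2$, so (27) gives $\|\Gamma-\Gamma'\|_\infty\lesssim\epsilon$. It follows that $\|R(\tau)^{\pm1}-R'(\tau)^{\pm1}\|_\infty\lesssim\epsilon\tau$, and by (10) that $\|(S-S')(\tau)g\|_{L^2}\lesssim\epsilon\tau\|g\|_1$. In
$$\Phi-\Phi'=\int_0^t\big[(S-S')U_a+S'(U_a-U_{a'})\big]d\tau,$$
the integrand therefore has norm $O(\epsilon\tau^{-1/2})$ from $V^{-2}$ to $L^2$, by (24) and (26). This proves (32) for $\Phi$, and then for $D=R\Phi$. ∎

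Combining (28), (30) and (32) gives the first two hypotheses of Theorem 2.

**Corollary 1.** *The tracer map satisfies Conditions A) and B) with $\mathbb Ih=(D_{\theta_0,\theta_0}(t_k)h)_{k\le K}$. The constants $C_\rho$ depend on the observation times only through $T$.*

We also need a property of the diagonal case $\Phi_\theta:=\Phi_{\theta,\theta}$. Here $R=\nabla X_\theta$ has determinant one, so for a periodic stream function $\phi$,
$$S(t)\nabla^\perp\phi=\nabla^\perp(\phi\circ X_\theta(t)).$$
Thus $\Phi_\theta(t)$ takes values in $V^0$. By (29) with $s=-5/2$, it is a compact perturbation of $\Phi^0(t)$. Consequently
$$\Phi_\theta(t):V^{-2}\to V^0\ \text{ is Fredholm of index zero.}\tag{34}$$

### 3.3 Analyticity in time

The first step of the next proof is a version of the Gevrey regularity theorem of Foias and Temam [12]. We include it because we need uniform bounds for (23) as well as for (1).

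**Lemma 4.** *Given $\rho,t_0>0$, there is a complex disc centred at $t_0$ to which $\Phi_{\theta,\vartheta}$ and $D_{\theta,\vartheta}$ extend holomorphically, as operators from $V^{-2}$ to $L^2$, for all $\theta,\vartheta\in\mathcal U_\rho$. The extensions are uniformly bounded. If $h\in V^{-2}$ is non-zero, the zeros of $t\mapsto D_{\theta,\vartheta}(t)h$ have no accumulation point in $(0,\infty)$.*

*Proof.* For $0<\tau<t_0$, consider holomorphic maps $v$ from the sector $\{0<|z|<\tau,\ |\arg z|<\pi/4\}$ into the divergence free, mean zero fields with absolutely summable Fourier series. Those for which
$$\|v\|_*=\sup_z\sum_{n\in\mathbb Z^2}e^{\sqrt{|z|}\,|n|}|\hat v(z,n)|$$
is finite form a Banach space. For $g\in V^2$ we have $\|e^{-zA}g\|_*\lesssim\sum_n|\hat g(n)|\lesssim\|g\|_2$. As $f$ is analytic, $A^{-1}(1-e^{-zA})f$ has bounded norm for small $\tau$.

The weight is submultiplicative in $n$, and for $c,y>0$ and $0\le\kappa\le1$,
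$$\sqrt{|z|}-\sqrt{\kappa|z|}\le\sqrt{(1-\kappa)|z|},\qquad|n|\,e^{\sqrt y|n|-cy|n|^2}\le C(c)\,y^{-1/2}.$$
It follows that
$$\Big\|z\int_0^1e^{-(1-\kappa)zA}B\big(v(\kappa z),w(\kappa z)\big)\,d\kappa\Big\|_*\lesssim\sqrt\tau\,\|v\|_*\|w\|_*.$$
For $\tau$ small, depending only on $\rho$ and $t_0$, we can therefore solve (1) and then (23) by contraction in this space, starting at time $t'=t_0-\tau/2$. By uniqueness of mild solutions, the results agree for real $z$ with $u_\theta(t'+z)$, $u_\vartheta(t'+z)$ and $U_a(t'+z)h$.

Note that $\|U_a(t')h\|_2\lesssim\|h\|_{-2}$. So for some uniform $\eta>0$, the three fields are holomorphic in $(t,x)$ on $\{|t-t_0|<\eta,\ |\mathrm{Im}\,x|<\eta\}$, with bounds $C$, $C$ and $C\|h\|_{-2}$.

For each real $x$, equation (2) is now a holomorphic ODE with a real value at $t_0$. Hence $X_\theta(\cdot,x)$ and $X_\vartheta(\cdot,x)$ extend to a smaller uniform disc, on which they stay in $\{|\mathrm{Im}\,x|<\eta/2\}$. This strip is convex, so $\Gamma$ and then $R^{\pm1}$ extend with uniform bounds. The formula
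$$\Phi(t)h=\Phi(t_0)h+\int_{t_0}^tS(z)U_a(z)h\,dz$$
gives the extension of $\Phi$, and hence of $D$.

If the zeros of $D(t)h$ accumulate in $(0,\infty)$, then $\Phi(t)h=0$ for all $t>0$. Differentiating gives $U_a(t)h=0$ for all $t>0$, since $S(t)$ is injective. Letting $t\to0$ in $V^{-2}$ gives $h=0$. ∎

### 3.4 Lipschitz stability from finitely many observation times

#### 3.4.1 Uniform stability on balls

**Theorem 3.** *For all $\rho>0$ and $0<t_-<T$ there are $K_0$ and $t_*>0$ with the following property. If the times $t_1<\dots<t_K\le T$ satisfy a) or b) of Theorem 1, then*
$$\|\mathscr G(\theta)-\mathscr G(\vartheta)\|_{L^2}\simeq\|\theta-\vartheta\|_{-2}\qquad\text{for all }\theta,\vartheta\in\mathcal U_\rho.$$

*Proof.* The upper bound is contained in Corollary 1.

**Case b).** Write $h=h'+h''$, where $h'$ contains the modes with $\lambda_j\le1/t$. Then
$$\|\Phi^0(t)h\|_0\simeq t\|h'\|_0+\|h''\|_{-2}.$$
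Applying (29) to $h'$ with $s=0$ and to $h''$ with $s=-2$ gives
$$\|(\Phi_{\theta,\vartheta}(t)-\Phi^0(t))h\|_{L^2}\le C\sqrt t\,\|\Phi^0(t)h\|_0.\tag{35}$$
Choose $t_*$ with $C\sqrt{t_*}\le1/2$. The lower bound then follows from (28) at $t=t_1$.

**Case a).** We claim that there is $K_0$ such that, for all $\theta,\vartheta\in\mathcal U_\rho$ and all non-zero $h\in V^{-2}$, the map $t\mapsto D_{\theta,\vartheta}(t)h$ has fewer than $K_0$ zeros in $[t_-,T]$.

Otherwise there are $\theta_n,\vartheta_n\in\mathcal U_\rho$ and $h_n$ with $\|h_n\|_{-2}=1$ for which this map has at least $n$ zeros. Evaluating (31) at a zero shows that $\|h_n\|_{-5/2}\ge c>0$. Along a subsequence, $h_n\to h$ weakly in $V^{-2}$ and strongly in $V^{-5/2}$, so $h\ne0$. We may also assume that $\theta_n\to\theta$ and $\vartheta_n\to\vartheta$ in $V^{r-1}$, with limits in $\mathcal U_\rho$.

For $\phi\in L^2$ put $F_n(t)=\langle D_{\theta_n,\vartheta_n}(t)h_n,\phi\rangle$. By Lemma 4 these functions are holomorphic and uniformly bounded on a connected complex neighbourhood of $[t_-,T]$. By (32) they converge on $[t_-,T]$ to $F(t)=\langle D_{\theta,\vartheta}(t)h,\phi\rangle$. Vitali's theorem makes the convergence locally uniform on the neighbourhood. The number of zeros of $F_n$ in $[t_-,T]$ is unbounded, so Hurwitz's theorem forces $F\equiv0$. Since $\phi$ was arbitrary, this contradicts Lemma 4 and proves the claim.

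Under a), every operator $h\mapsto(D_{\theta,\vartheta}(t_k)h)_{k\le K}$ is therefore injective on $V^{-2}$. Each is also bounded below. Indeed, by (31), a sequence of unit vectors whose images tend to zero would have a non-zero weak limit point in the kernel. By (32) the operators depend continuously on $(\theta,\vartheta)$ in the compact set $\mathcal U_\rho^2\subset(V^{r-1})^2$. The lower bound is thus uniform, and (28) completes the proof. ∎

#### 3.4.2 Two observation times

Let $\mathcal E$ be the set of $(t_1,t_2,\vartheta)\in(0,\infty)^2\times V^r$ for which at least one of the following holds:

- $\Phi_\vartheta(t_1):V^{-2}\to V^0$ is not invertible;
- some $\theta\in V^r\setminus\{\vartheta\}$ satisfies $X_\theta(t_1)=X_\vartheta(t_1)$ and $X_\theta(t_2)=X_\vartheta(t_2)$.

**Theorem 4.** *The set $\mathcal E$ is negligible. If $K\ge2$ and $(t_1,t_2,\theta_0)\notin\mathcal E$, then (6) holds on every ball $\mathcal U_\rho$.*

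We show that the first snapshot typically leaves countably many candidates, which the second snapshot then separates. The first assertion is in the spirit of the Sard–Smale theorem [19]. That theorem does not apply directly, because differentiability and the Fredholm property are available in different norms. We use the area formula on finite-dimensional slices instead.

*Proof.* Let $\mu$ be as in the definition of negligible sets. By (32) and Lemma 4, $\Phi_\vartheta(t)$ is norm continuous in $(t,\vartheta)$. The exceptional sets below are obtained from Borel sets by projections and countable unions and intersections. They are thus Souslin sets, hence universally measurable, and Fubini's theorem applies to them.

**Step 1: invertibility.** Fix $\vartheta$. By Lemma 4, the family $\Phi_\vartheta(t)A-I$ of operators on $V^0$ extends holomorphically to a connected complex neighbourhood of $(0,\infty)$. It is compact for real $t$, and hence for all $t$ by analytic continuation. By (34) and (35), $\Phi_\vartheta(t)$ is invertible for small $t>0$. The analytic Fredholm theorem ([18], Theorem VI.14) shows that it is invertible outside a discrete set of $t$. So the first alternative in the definition of $\mathcal E$ describes a null set.

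**Step 2: countable fibres.** Fix $t>0$ and put
$$\mathcal C=\big\{(\theta,\vartheta)\in V^r\times V^r:\ X_\theta(t)=X_\vartheta(t),\ \Phi_\vartheta(t)\text{ invertible}\big\}.$$
We claim that for $\mu$-almost every $\vartheta$, at most countably many $\theta$ satisfy $(\theta,\vartheta)\in\mathcal C$.

Let $(\bar\theta,\bar\vartheta)\in\mathcal C$ and $E_n=\mathrm{span}(e_1,\dots,e_n)$, and consider
$$\Lambda:V^{-2}\times E_n\to V^0,\qquad\Lambda(h,e)=\Phi_{\bar\theta}(t)h-\Phi_{\bar\vartheta}(t)e.$$
By (34), $\Lambda$ is Fredholm of index $n$. The range of $\Phi_{\bar\theta}(t)$ is closed and of finite codimension, and $\bigcup_n\Phi_{\bar\vartheta}(t)E_n$ is dense in $V^0$. We can therefore fix $n$ such that $\Lambda$ is onto. Its kernel then has dimension exactly $n$. If $\varpi$ is the orthogonal projector onto the kernel, then
$$\|h\|_{-2}+\|e\|_{-2}\le C\big(\|\Lambda(h,e)\|_0+|\varpi(h,e)|\big).\tag{36}$$

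Let $\mathcal O$ be a small open ball around $(\bar\theta,\bar\vartheta)$ in $V^r\times V^r$. Take two points $(\theta,\vartheta)$ and $(\theta',\vartheta')$ of $\mathcal C\cap\mathcal O$ with $e=\vartheta-\vartheta'\in E_n$, and put $h=\theta-\theta'$. By (28),
$$D_{\theta,\theta'}(t)h=D_{\vartheta,\vartheta'}(t)e.$$
Since $X_{\bar\theta}(t)=X_{\bar\vartheta}(t)$, we also have
$$D_{\bar\theta,\bar\theta}(t)h-D_{\bar\vartheta,\bar\vartheta}(t)e=\nabla X_{\bar\theta}(t)\,\Lambda(h,e).$$
Thus (32) gives $\|\Lambda(h,e)\|_0\lesssim\mathrm{diam}(\mathcal O)(\|h\|_{-2}+\|e\|_{-2})$. For $\mathcal O$ small this term can be absorbed in (36), and
$$\|h\|_{-2}+\|e\|_{-2}\le2C|\varpi(h,e)|.\tag{37}$$

Fix $\vartheta_*\in V^r$ orthogonal to $E_n$, and consider the slice of $\mathcal C\cap\mathcal O$ on which $\vartheta\in\vartheta_*+E_n$. By (37), the map $(\theta,\vartheta)\mapsto\varpi(\theta,\vartheta-\vartheta_*)$ sends the slice injectively into a bounded subset of $\ker\Lambda\cong\mathbb R^n$. Moreover $\vartheta-\vartheta_*$ is a Lipschitz function of the image point. Extend this function to a Lipschitz map $\mathbb R^n\to E_n$.

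The two spaces have the same dimension. By the area formula, Lebesgue-almost every point of $E_n$ has only finitely many preimages in any given ball. Under $\mu$, the $E_n$-component of $\vartheta$ has a density and is independent of $\vartheta_*$. Hence $\mu$-almost every $\vartheta$ has finitely many partners $\theta$ in $\mathcal C\cap\mathcal O$. Countably many such balls cover the separable metric space $\mathcal C$, and the claim follows.

**Step 3: the second time.** Fix $t_1$, and let $\vartheta$ be such that $\Phi_\vartheta(t_1)$ is invertible and only countably many $\theta$ satisfy $X_\theta(t_1)=X_\vartheta(t_1)$. For each such $\theta\ne\vartheta$, (28) and Lemma 4 show that $X_\theta(t_2)=X_\vartheta(t_2)$ for at most countably many $t_2$. So the $t_2$-section of $\mathcal E$ at $(t_1,\vartheta)$ is countable. By Steps 1 and 2 and Fubini's theorem, $\mathcal E$ is a null set.

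**Step 4: stability.** Let $(t_1,t_2,\theta_0)\notin\mathcal E$. Then $D_{\theta_0,\theta_0}(t_1)$ is bounded below on $V^{-2}$. By (28) and (32), the lower bound in (6) holds for $\theta\in\mathcal U_\rho$ with $\|\theta-\theta_0\|_{r-1}<\eta$, for some $\eta>0$. The rest of $\mathcal U_\rho$ is compact in $V^{r-1}$. On it, $\|\mathscr G(\theta)-\mathscr G(\theta_0)\|_{L^2}$ is continuous and positive, and $\|\theta-\theta_0\|_{-2}$ is bounded. This gives the lower bound on all of $\mathcal U_\rho$. The upper bound is again Corollary 1. ∎

### 3.5 The information operator and its inverse

In [16], the information operator becomes a multiple of the identity plus a compact operator after composition with one Laplacian. Here two Laplacians are needed, and the leading term involves the deformation of the fluid.

**Theorem 5.** *Let $\theta_0\in V^\gamma$ and assume Condition C). Then $A\mathcal IA$ is a linear homeomorphism of $V^b$ for $0\le b\le2$. In particular Condition D) holds.*

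*Proof.* Take $\theta=\vartheta=\theta_0$ in Section 3.2, and write $u=u_{\theta_0}$. As $\gamma>4$, both $u(t)$ and $X_{\theta_0}(t)-\mathrm{id}$ are bounded in $C^3$, and $R^{\pm1}$ are bounded in $C^2$. By the chain rule, duality and interpolation, the operators $S(t)$ are uniformly bounded on $V^b$ for $|b|\le2$. Direct differentiation gives
$$\partial_tS(t)g=S(t)\big[(u\cdot\nabla)g-(g\cdot\nabla)u\big].$$
With (9) this implies $\|(S(t)-I)g\|_b\lesssim t\|g\|_{b+1}$ for $|b|\le2$.

Apply Lemma 3 with $m=\gamma$. For $-3/2\le b\le2$, the integrand in (33) then has norm $O(\tau^{-3/4})$ from $V^{b-5/2}$ to $V^b$. Therefore
$$\Phi_{\theta_0}(t_k)A=I+\mathcal K_k,\qquad\mathcal K_k:V^{b-1/2}\to V^b\ \text{ bounded for }-\tfrac32\le b\le2.$$
This range is invariant under $b\mapsto\frac12-b$, so the adjoint $\mathcal K_k^*$ has the same property.

Put $G_k=R(t_k)^\top R(t_k)$ and $G=\sum_kG_k$. These are uniformly positive definite matrix fields of class $C^2$. We obtain
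$$A\mathcal IA=\sum_k(I+\mathcal K_k^*)\,\mathsf PG_k\,(I+\mathcal K_k)=\mathsf PG+\mathcal K,\tag{38}$$
where $\mathcal K$ is bounded from $V^{b-1/2}$ to $V^b$ for $0\le b\le2$. In particular $A\mathcal IA$ is bounded on these spaces $V^b$.

In terms of stream functions, $\mathsf PG\nabla^\perp\phi=\nabla^\perp\chi$ is the scalar, uniformly elliptic equation
$$\nabla^\perp\cdot(G\nabla^\perp\phi)=\Delta\chi.$$
The Lax–Milgram lemma and elliptic regularity for $C^2$ coefficients ([11], Section 6.3) show that $\mathsf PG$ is an isomorphism of $V^0$ and of $V^2$. By interpolation it is an isomorphism of $V^b$ for $0\le b\le2$.

By Remark 1, $A\mathcal IA$ is an isomorphism of $V^0$. Let $\psi\in V^b$ and $g=(A\mathcal IA)^{-1}\psi\in V^0$. By (38),
$$g=(\mathsf PG)^{-1}(\psi-\mathcal Kg).$$
Each use of this identity gains half a derivative, up to order $b$. After at most four steps we have $\|g\|_b\lesssim\|\psi\|_b$. Finally $\mathcal I^{-1}=A(A\mathcal IA)^{-1}A$, which gives D) with $p=b+2$. ∎

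**Remark 2.** For the inviscid equation, $\theta\mapsto X_\theta(1)$ is the exponential map of the group of area preserving diffeomorphisms. Ebin, Misiołek and Preston [10] proved that in two dimensions it is Fredholm of index zero. Statement (34) is a viscous counterpart with a different mechanism: the leading term $A^{-1}$ comes from dissipation, and our constants degenerate as $\nu\to0$. The discrete set of times in Step 1 of the proof of Theorem 4 plays the role of the conjugate points.

We do not know whether a single late snapshot always determines $\theta$, or whether the exceptional set in case c) can be removed. The number $K_0$ comes from a compactness argument and is not explicit. It is essential that the tracers are released at time zero. Tracers released later depend on $\theta$ only through the smoothed state at the release time, and (6) then fails.
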